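# Zero-background rogue waves of arbitrary shape in the scalar and multicomponent two-dimensional Yajima–Oikawa systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rogue waves on the zero background are known for the two-dimensional Yajima–Oikawa system when at least two short waves enter with opposite signs. We show that they exist for any number of components and any signs, including the scalar case. They vanish in all directions of space-time, and their short-wave profile at a given moment can be prescribed with any accuracy. The fastest possible decay of the short waves is determined and attained. Mixed signs are shown to be necessary for a rogue wave of finite mass.

## I. INTRODUCTION

A rogue wave is a large localized event that is absent in both the remote past and the remote future [1]. The usual models need a carrier wave, whose instability feeds the event [2]. In two space dimensions the carrier can sometimes be removed. Rogue waves on the zero background were obtained for the Davey–Stewartson II equation in Ref. [3], and a related construction for a two-dimensional Korteweg–de Vries equation is given in Ref. [4].

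The two-dimensional Yajima–Oikawa (YO) system is an integrable model of resonance between one long wave and $N$ short waves [5]. Its scalar version, $N=1$, describes a two-layer fluid [6], and a two-component version arises in Kerr-type media [7]. Lumps, line rogue waves and semi-rational solutions on a nonzero background are known [8,9]. So are dromions and instantons of the scalar system [10] and rogue lumps of the two-component one [11].

The closest work is that of Ustinov [12]. He applied a Darboux transformation to a complex Gaussian beam and found localized solutions in which all components vanish as $|t|\to\infty$. They require $N\ge2$ and coupling constants of different signs, and become singular when the signs are equal. Waves with a more complicated structure were left there for further study.

Here we remove the restrictions on $N$ and on the signs, and we allow an arbitrary shape. The mechanism is different from that of Ref. [12]. With equal signs, the long wave left behind is the $x$-derivative of the time-integrated short-wave intensity, so no cancellation between components is available. Instead we make this integrated intensity the same at every point of the plane, while the short wave itself tends to zero at infinity. This is achieved by a dressing of infinite rank.

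Section II contains the dressing formulas. Section III states the results and proves them. Section IV summarizes what has been obtained and what remains open.

## II. THE SYSTEM AND THE DRESSING TRANSFORMATION

We consider the system

$$
\partial_t\varphi_n+\partial_y\varphi_n=i\partial_x^2\varphi_n+iu\varphi_n,\qquad
\partial_tu=\partial_x\sum_{n=1}^N\sigma_n|\varphi_n|^2, \tag{1}
$$

where $\sigma_n=\pm1$ and $u$ is real. We write $\varphi=(\varphi_1,\dots,\varphi_N)$. In the variables $x$, $y$ and $s=t-y$, Eqs. (1) become

$$
\partial_y\varphi_n=i\partial_x^2\varphi_n+iu\varphi_n,\qquad
\partial_su=\partial_x\sum_n\sigma_n|\varphi_n|^2. \tag{2}
$$

The reflection $x\to-x$ reverses all $\sigma_n$, so we assume $\sigma_1=1$.

We use an operator form of the dressing method [13,14]. Let $I$ be a compact interval of wave numbers $k$, and let $\mathcal H=L^2(I)$ with $\langle f,g\rangle=\int_If^*g\,dk$. Functions of $k$ also denote the corresponding multiplication operators. Put

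$$
U=\mathrm e^{-i(kx-k^2y)},\qquad e(x,y)=\frac{U}{\sqrt{2\pi}}\in\mathcal H,\qquad
A(x,y)=\int_{-\infty}^x|e(x',y)\rangle\langle e(x',y)|\,dx'.
$$

By Plancherel's theorem $0\le A\le1$, and $A$ tends strongly to $0$ and $1$ as $x\to-\infty$ and $x\to+\infty$. Also $A=UPU^*$ with $P=A(0,0)$. Hence $A$ is smooth in the operator norm, and

$$
A_x=-i[k,A]=|e\rangle\langle e|,\qquad
A_y=i[k^2,A]=i|e\rangle\langle e_x|-i|e_x\rangle\langle e|. \tag{3}
$$

**Proposition 1.** *Let $h_n(s)\in\mathcal H$ be smooth in $s$. Let the bounded self-adjoint operators $B(s)$ satisfy*

$$
B_s=\frac12\sum_n\sigma_n|h_n\rangle\langle h_n|,\qquad 1+B\ge c>0. \tag{4}
$$

*Put $T=(1+AB)^{-1}$, $v=Te$ and $w=\langle e,Bv\rangle$. Then*

$$
\varphi_n=\langle v,h_n\rangle,\qquad u=2w_x \tag{5}
$$

*is a smooth solution of Eqs. (2) for all $x,y$. The norm of $T$ is bounded in terms of $c$ and $\|B\|$ only, and*

$$
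u=2\langle v,i[k,B]v\rangle,\qquad v_x=-ikv-iTA[k,B]v, \tag{6}
$$

$$
\int_{-\infty}^{\infty}|v\rangle\langle v|\,dx=(1+B)^{-1}. \tag{7}
$$

*Proof.* We have $1+A^{1/2}BA^{1/2}\ge\min(1,c)$ and

$$
T=1-A^{1/2}(1+A^{1/2}BA^{1/2})^{-1}A^{1/2}B .
$$

This gives the existence of $T$ and its bound. The operator $W=BT$ is self-adjoint, so $w=\langle e,We\rangle$ is real.

Put $\beta=\langle e,We_x\rangle$. From Eqs. (3) and $e_y=-ie_{xx}$ we obtain

$$
v_x=Te_x-wv,\qquad w_x=\beta+\beta^*-w^2,
$$

$$
v_{xx}=Te_{xx}-wTe_x+(w^2-\beta-w_x)v,\qquad
v_y=-iTe_{xx}+iwTe_x-i\beta^*v.
$$

Therefore $v_y+iv_{xx}=-iuv$, which gives the first of Eqs. (2).

A variation of $B$ changes $W$ by $T^*(dB)T$. Thus $w_s=\langle v,B_sv\rangle=\frac12\sum_n\sigma_n|\varphi_n|^2$, which gives the second.

Conjugation by $U^*$ transfers all dependence on $x$ to $U^*BU$, whose $x$-derivative is $U^*i[k,B]U$. The same variation rule then gives Eqs. (6). Finally, $\partial_x(TA)=|v\rangle\langle v|$, and integration gives Eq. (7). ∎

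For $B$ of rank one, Eqs. (5) reduce to the Darboux formulas applied to the zero background in Ref. [12].

We shall also use the freedom to reparametrize $s$. If $\theta'=\mu^2$, with $\mu(s)$ real and smooth, then Eq. (4) is preserved by

$$
h_n\to\mu\,h_n(\theta),\qquad B\to B(\theta). \tag{8}
$$

The solution becomes $\mu(s)\varphi(x,y,\theta(s))$, $u(x,y,\theta(s))$.

## III. ROGUE WAVES ON THE ZERO BACKGROUND

Put $r=1+|x|+|y|$ and $R=r+|t|$. By a *rogue wave* we mean a smooth solution of Eqs. (1) on $\mathbb R^3$ such that $u\not\equiv0$, $\varphi_x$ is bounded, and $\varphi,u\to0$ as $R\to\infty$. The condition $u\not\equiv0$ excludes linear waves.

**Theorem 1.** *Let $N\ge1$ and let the signs $\sigma_n$ be arbitrary. Let $\Phi:\mathbb R^2\to\mathbb C^N$ be continuous and tend to zero at infinity. For every $\varepsilon>0$ and $0\le\nu\le1$ there is a rogue wave such that*

$$
\sup_{x,y}|\varphi(x,y,0)-\Phi(x,y)|<\varepsilon,\qquad
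|\varphi|+|\varphi_x|\le CR^{-1/2+\nu/6}.
$$

*If $\nu>0$, then $|u|\le CR^{-2\nu/3}$. If $\nu=0$, then $|u|\le C[\log(1+R)]^{-2/3}$, and $|\varphi|+|u|\le C(t)/r$ at each fixed $t$.*

In particular, the number, positions and heights of the peaks can be chosen freely. The next theorem gives the limits on localization.

**Theorem 2.** *(i) For any signs, no rogue wave satisfies $|\varphi|+|\varphi_x|=o(R^{-1/2})$.*

*(ii) Consider a rogue wave with all $\sigma_n$ equal. Fix $y_0$ and put*

$$
M(\tau)=\iint_{|y-y_0|\le\tau}|\varphi(x,y,0)|^2dx\,dy,\qquad
V(\tau)=\sup_x|u(x,y_0,\tau)-u(x,y_0,-\tau)|.
$$

*Whenever $M(\tau)$ is finite,*

$$
M(\tau)V(\tau)\ge\sup_x\left(\int_{-\tau}^{\tau}|\varphi(x,y_0,t)|^2dt\right)^2. \tag{9}
$$

*Consequently, the mass $\iint|\varphi|^2dx\,dy$ is infinite.*

We first construct the simplest scalar wave. We then produce a prescribed profile and insert it into that wave.

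### A. The fundamental wave

Take $N=1$. Choose a real $k_0$ to the left of $I$ and put $p=k-k_0>0$. Let $g\not\equiv0$ be a smooth real function with compact support inside $I$. No smallness is assumed. With $Q=1-P$, define

$$
B^0(s)=g\,\mathrm e^{-is/p}\,Q\,\mathrm e^{is/p}g,\qquad
f(s)=\frac{g\,\mathrm e^{-is/p}}{\sqrt{2\pi}},\qquad h^0=\frac{\sqrt2\,f}{p}. \tag{10}
$$

Equation (3) and the identity $[p^{-1},Q]=-p^{-1}[k,Q]p^{-1}$ give

$$
i[k,B^0]=|f\rangle\langle f|,\qquad B^0_s=\tfrac12|h^0\rangle\langle h^0|.
$$

Since $0\le B^0\le g^2$, Proposition 1 applies. By Eq. (6), the solution is

$$
\varphi=\langle v,h^0\rangle,\qquad u=2|q|^2,\qquad q=\langle v,f\rangle. \tag{11}
$$

Plancherel's theorem in the variable $1/p$ gives $\int_{\mathbb R}|h^0\rangle\langle h^0|\,ds=2g^2$. Together with $0\le B^0\le g^2$, this yields the strong limits

$$
B^0(-\infty)=0,\qquad B^0(+\infty)=g^2. \tag{12}
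$$

Both limits commute with $k$, so by Eq. (6) both correspond to $u=0$. This is why the wave leaves no trace.

The function $q$ solves the focusing nonlinear Schrödinger equation in $(x,y)$, and its dependence on $s$ is a flow of Maxwell–Bloch type [15]. Thus Eq. (11) is related to the symmetry constraint of the Kadomtsev–Petviashvili hierarchy [16].

The decay is governed by the phase

$$
\Theta(k)=kx-k^2y-s/p .
$$

Put $\rho=1+|x|+|y|+|s|$ and fix a large constant $C_0$. Define

- $m=1$ if $|x|\ge C_0(|y|+|s|)$;
- $m=3$ if $m\ne1$ and $|y|/C_0\le|s|\le C_0|y|$;
- $m=2$ otherwise.

Let $\delta(x,y,s)=\rho^{-1/m}$.

**Proposition 2.** *The solution (11) satisfies $|\varphi|+|\varphi_x|+|q|\le C\delta$. It is a rogue wave with $\varphi=O(R^{-1/3})$ and $u=O(R^{-2/3})$.*

The proof uses the scalar factorization of Deift and Zhou [17], in the real-variable manner of Refs. [18,19].

*Proof.* We may assume $\rho\ge2$. All constants below are independent of $x,y,s$.

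*Step 1: oscillatory integrals.* We have

$$
\Theta'=x-2ky+s/p^2,\qquad \Theta''=-2y-2s/p^3,\qquad \Theta'''=6s/p^4.
$$

If $C_0$ is large enough, then $|\Theta^{(m)}|\ge c\rho$ on $I$. The function $\Theta'$ has at most two intervals of monotonicity.

For $m=2,3$, let $Z$ consist of the points at which $|\Theta'|$ is minimal on each of these intervals, and put $d(k)=\min(1,\operatorname{dist}(k,Z))$. For $m=1$, put $Z=\emptyset$ and $d=1$. Integrating the bound on $\Theta^{(m)}$ gives

$$
|\Theta'|\ge c\rho\,d^{\,m-1}.
$$

Let $\chi$ be the indicator of $\{\Theta'>0\}$. Call a function $\alpha(k)$ *admissible* if $|\alpha|\le C$ and $|\alpha'|\le C/d$ off $Z$. We claim that every admissible $\alpha$ satisfies

$$
\Big|\int_I\alpha\,\mathrm e^{i\Theta}dk\Big|\le C\delta,\qquad
\|(P-\chi)\,\alpha\,\mathrm e^{i\Theta}\|\le C\delta^{1/2}. \tag{13}
$$

The set $\{d<\delta\}$ has measure $O(\delta)$, so its contribution obeys both bounds. The rest of $I$ splits into boundedly many intervals $J$. On each, $\Theta'$ is monotone and of one sign, and $|\Theta'|\ge c/\delta$.

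Suppose $\Theta'>0$ on $J$. For $\xi\ge0$, integration by parts gives

$$
\Big|\int_J\alpha\,\mathrm e^{i(\Theta+k\xi)}dk\Big|
\le\frac{C}{\delta^{-1}+\xi}+C\int_J\frac{dk}{d\,(\rho d^{\,m-1}+\xi)} .
$$

At $\xi=0$ the right side is $O(\delta)$. By Minkowski's inequality, its norm in $L^2(0,\infty)$ is at most

$$
C\delta^{1/2}+C\rho^{-1/2}\int_Jd^{-(m+1)/2}dk\le C\delta^{1/2}.
$$

This norm controls $\|Q\,1_J\alpha\mathrm e^{i\Theta}\|$, because $Q^2\le Q=\int_0^\infty|e(\xi,0)\rangle\langle e(\xi,0)|\,d\xi$. Moreover, $P-\chi=-Q$ on functions supported in $J$ up to the multiplier $\chi=1$ there. If $\Theta'<0$ on $J$, we use $P$ and $\xi\le0$ instead. This proves Eq. (13).

*Step 2: a solvable model.* Conjugate all operators by $U^*$. Then $A$ becomes $P$, and

$$
B=g\,\mathrm e^{i\Theta}Q\,\mathrm e^{-i\Theta}g,\qquad T=(1+PB)^{-1}.
$$

Up to constant factors, $q$ and $\varphi$ equal

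$$
F_a=\langle T1,\,ag\,\mathrm e^{i\Theta}\rangle
$$

with $a=1$ and $a=1/p$, respectively.

Let $\mathcal CF(\lambda)=(2\pi i)^{-1}\int_IF(k)(k-\lambda)^{-1}dk$. Then $PF$ is the upper boundary value of $\mathcal CF$, and $QF^*=(PF)^*$. Put

$$
b=\chi g^2,\qquad \Delta=\exp[-\mathcal C\log(1+b)].
$$

The function $\Delta$ is bounded, equals $1+O(1/\lambda)$ at infinity, and has the jump $\Delta_--\Delta_+=b\Delta_+$. Hence

$$
\mathcal C(b\Delta_+)=1-\Delta,\qquad (1+Pb)\Delta_+=1. \tag{14}
$$

The function $\Delta_+$ is admissible. Indeed, $|\Delta_+|\le1$. Also, $\log(1+b)$ is the restriction of the smooth function $\ell=\log(1+g^2)$ to at most two intervals $[k_1,k_2]$, with endpoints in $Z\cup\partial I$. The Cauchy transform of each piece is $(2\pi i)^{-1}\ell(k)\log\frac{k_2-k}{k_1-k}$ plus a function with bounded derivative. Finally, $\ell$ vanishes near $\partial I$.

Put $c_a=1$ for $a=1$ and $c_a=\Delta(k_0)$ for $a=1/p$. Then $|c_a|=1$. Define $z=c_a\,ag\,\mathrm e^{i\Theta}\Delta_+^*$. We claim that

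$$
(1+B\chi)z=ag\,\mathrm e^{i\Theta}. \tag{15}
$$

For $a=1$ this is the complex conjugate of the second of Eqs. (14). For $a=1/p$ we use, in addition, $pQ(F/p)=QF+(2\pi i)^{-1}\int_IF/p\,dk$. The first of Eqs. (14), taken at $\lambda=k_0$, then gives

$$
p\,(1+Qb)(\Delta_+^*/p)=1+\frac1{2\pi i}\int_I\frac{b\Delta_+^*}{p}\,dk=\Delta(k_0)^*,
$$

which is Eq. (15).

*Step 3: the error is quadratic.* Put $\omega_1=(B-b)\Delta_+$ and $\omega_2=(P-\chi)z$. By Eq. (13) and complex conjugation, both have norm $O(\delta^{1/2})$. Equations (14) and (15) give

$$
T1=\Delta_+-TP\omega_1,\qquad T^*(ag\,\mathrm e^{i\Theta})=z-T^*B\omega_2 .
$$

Since $1-PT^*B=T$, it follows that

$$
F_a=\langle\Delta_+,ag\,\mathrm e^{i\Theta}\rangle-\langle\omega_1,\chi z\rangle-\langle\omega_1,T\omega_2\rangle .
$$

By Eq. (15), $\langle\omega_1,\chi z\rangle=\langle\Delta_+,ag\,\mathrm e^{i\Theta}-(1+b)z\rangle$. We arrive at the exact identity

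$$
F_a=c_a\int_I(1+b)\,ag\,(\Delta_+^*)^2\,\mathrm e^{i\Theta}dk-\langle\omega_1,T\omega_2\rangle .
$$

The integral is $O(\delta)$ by Eq. (13). The last term is $O(\delta)$ because $T$ is uniformly bounded. Thus $|\varphi|+|q|\le C\delta$.

The bound on $\varphi_x$ follows from Eq. (6) and $kh^0=\sqrt2f+k_0h^0$. Finally, $\int|\varphi|^2dx>0$ by Eq. (7). Hence $u_s=\partial_x|\varphi|^2\not\equiv0$. ∎

The mechanism described in the Introduction can now be seen explicitly. Integrate $w_s=\frac12|\varphi|^2$, and use Eq. (12) and the expansion of Eq. (14) at infinity with $\chi=1$. This gives, at every point $(x,y)$,

$$
\int_{-\infty}^{\infty}|\varphi|^2dt=\frac1\pi\int_I\log(1+g^2)\,dk .
$$

### B. A prescribed profile

Now let $N$ be arbitrary. It is enough to prove Theorem 1 for smooth $\Phi$ with compact support in a strip $|y|<S$. Recall that $t=0$ means $y=-s$.

**Proposition 3.** *Let $I=[-\Lambda,\Lambda]$, $\Lambda\ge1$. There are smooth $h_n^c(s)$, compactly supported in $(-S,S)$, and operators $B^c(s)$ satisfying Eq. (4) with $B^c(-S)=0$, whose solution (5) obeys*

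$$
|\varphi^c(x,y,0)-\Phi(x,y)|\le C\Lambda^{-1/2}.
$$

*The constant $C$ does not depend on $\Lambda$.*

*Proof.* We omit the superscript $c$ and evaluate $e$, $A$, $v$ and $\Phi$ at $y=-s$. Define

$$
\zeta_n(x)=\int_{-\infty}^xv\,\Phi_n\,dx',\qquad h_n=(1+B)\,\zeta_n(+\infty).
$$

With this choice, Eq. (4) is an ordinary differential equation for $B$. Its right side is smooth as long as $1+B$ is positive and invertible.

By Eq. (7) and the Cauchy–Schwarz inequality,

$$
|h_n\rangle\langle h_n|\le\|\Phi_n\|_{L^2_x}^2\,(1+B).
$$

Hence $\pm B_s\le C(1+B)$. The solution therefore exists on $[-S,S]$ and satisfies $C^{-1}\le1+B\le C$. The norms of $T$, $h_n$ and $\zeta_n(x)$ are also bounded. All these bounds are uniform in $\Lambda$.

Introduce $\psi_n=\Phi_n+\langle e,B\zeta_n\rangle$ and

$$
Y(s)=\int_{-S}^s\sum_n\|kh_n(s')\|\,ds'.
$$

For any $h\in\mathcal H$, the function $\langle e,h\rangle$ of $x$ has $L^2$ norm $\|h\|$, and its derivative has norm $\|kh\|$. Consequently $|\langle e,h\rangle|^2\le\|h\|\,\|kh\|$. Writing $B$ as the integral of Eq. (4), we find that $\psi_n\in L^2_x$ and

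$$
\|\langle e_x,B\zeta_n\rangle\|_{L^2_x}\le CY,\qquad
|w|=|\langle e,Be\rangle-\langle Be,TABe\rangle|\le CY .
$$

Since $\partial_x\psi_n=\partial_x\Phi_n+\langle e_x,B\zeta_n\rangle+w\Phi_n$, we get $\|\partial_x\psi_n\|_{L^2_x}\le C(1+Y)$.

Differentiation in $x$ verifies that

$$
(1+AB)\zeta_n=\int_{-\infty}^xe\,\psi_n\,dx'. \tag{16}
$$

Letting $x\to\infty$ shows that $G_n=\langle e,h_n\rangle$ is the part of $\psi_n$ with wave numbers in $I$. In particular, $\|kh_n\|\le\|\partial_x\psi_n\|_{L^2_x}$, so $Y'\le C(1+Y)$. By Gronwall's inequality, $\|\partial_x\psi_n\|_{L^2_x}\le C$. Therefore

$$
\|\psi_n-G_n\|_{L^2_x}\le C\Lambda^{-1},\qquad
\|\psi_n-G_n\|_{L^\infty_x}\le C\Lambda^{-1/2}.
$$

Equation (16) and the relation $v=e-ABv$ give, respectively,

$$
\Phi_n=\psi_n-\Big\langle Bv,\int_{-\infty}^xe\,\psi_n\,dx'\Big\rangle,\qquad
\varphi_n=G_n-\Big\langle Bv,\int_{-\infty}^xe\,G_n\,dx'\Big\rangle .
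$$

Subtract these equalities. The difference of the two integrals has norm at most $\|\psi_n-G_n\|_{L^2_x}$, while $\|Bv\|\le C\|e\|\le C\Lambda^{1/2}$. This proves the estimate. ∎

### C. Removal of the trace

The solution of Proposition 3 generally leaves a stationary long wave behind. We remove it by replacing a finite segment of the fundamental wave with one that contains the prescribed profile and produces the same increment of $B$.

*Proof of Theorem 1.* Fix $\Lambda$ so that the error in Proposition 3 is less than $\varepsilon/2$. Enlarge $I$ to $[-\Lambda-1,\Lambda+1]$ and extend $h_n^c$ and $B^c$ by zero. This does not change $\varphi^c$.

In Eq. (10), take $0\le g\le\gamma$ with $g=\gamma$ on $[-\Lambda,\Lambda]$, where

$$
\gamma^2\ge1+\sum_n\int\|h_n^c\|^2ds .
$$

*Step 1: the replacement.* Define $H:L^2(-L,L)\to\mathcal H$ by $H\phi=\int_{-L}^Lh^0(\tau)\phi(\tau)\,d\tau$. Then

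$$
HH^*=2\,[B^0(L)-B^0(-L)]\le2g^2 .
$$

By Eq. (12), $HH^*\to2g^2$ strongly as $L\to\infty$. Put

$$
\phi_n(s)=\frac{H^*h_n^c(s)}{2\gamma^2},\qquad
D=\sum_n\sigma_n\int|\phi_n(s)\rangle\langle\phi_n(s)|\,ds .
$$

Then $H\phi_n(s)\to h_n^c(s)$ uniformly in $s$ as $L\to\infty$. The operator $D$ has a smooth kernel $D(\tau',\tau)$, and $\|D\|\le1/2$. For $|\tau|\le L$, set

$$
h^\sharp(\tau)=h^0(\tau)-H\big(1+\sqrt{1-D}\big)^{-1}D(\cdot,\tau).
$$

These vectors are the columns of the operator $H\sqrt{1-D}$. Therefore

$$
\sum_n\sigma_n\int|H\phi_n\rangle\langle H\phi_n|\,ds+\int_{-L}^L|h^\sharp\rangle\langle h^\sharp|\,d\tau
=HDH^*+H(1-D)H^*=HH^*. \tag{17}
$$

Choose $S_1>S$ and smooth functions $\mu,\theta$ with $\theta'=\mu^2$, subject to the following conditions:

- $\mu=0$ near $[-S,S]$, and $\theta=-L$ there;
- $\mu=0$ near $S_1$, and $\theta(S_1)=L$;
- $|\mu|\le\kappa$ everywhere, and $\mu=\kappa|s|^{(\nu-1)/2}$ for large $|s|$.

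This is possible for any $\kappa>0$. Define

$$
h_n(s)=H\phi_n(s)\quad(|s|\le S),\qquad
h_1(s)=\begin{cases}\mu\,h^\sharp(\theta),&S\le s\le S_1,\\ \mu\,h^0(\theta),&s\le-S\ \text{or}\ s\ge S_1,\end{cases}
$$

with $h_n=0$ for $n\ge2$ and $|s|\ge S$. These vectors are smooth in $s$.

Let $B$ solve the differential equation in (4) with $B(-S)=B^0(-L)$. By Eq. (17), $B(S_1)=B^0(L)$. Hence $B(s)=B^0(\theta(s))$ outside $[-S,S_1]$.

On $[-S,S]$ we have $B=B^c+B^0(-L)+o(1)$ in norm as $L\to\infty$, and $B^0(-L)\ge0$. On $[S,S_1]$ the operator $B$ is nondecreasing, since $\sigma_1=1$. Thus, for large $L$, $1+B$ has a positive lower bound independent of $L$ and $\kappa$. Proposition 1 gives a smooth global solution.

*Step 2: the profile.* Put $X_n=A(1+B^cA)^{-1}h_n^c$. For $|s|\le S$, the resolvent identity gives

$$
\varphi_n-\varphi_n^c=\langle v,\;h_n-h_n^c-(B-B^c)X_n\rangle .
$$

Take $y=-s$. The vectors $X_n$ form a relatively compact set, because $A$ is strongly continuous up to $x=\pm\infty$. Hence $B^0(-L)X_n\to0$ uniformly. The norm of $v$ stays bounded, so we can fix $L$ such that $|\varphi-\varphi^c|<\varepsilon/2$ for $t=0$, $|y|\le S$.

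For $t=0$ and $|y|\ge S$ we have $\Phi=0$ and $|\varphi|\le C\kappa$, with $C$ independent of $\kappa$. A small $\kappa$ gives the required approximation on the whole plane.

*Step 3: decay for $-S\le s\le S_1$.* Put $\eta=\sup_{|\tau|\le L}\delta(x,y,\tau)$. Then $\eta\le Cr^{-1/2}$ everywhere, and $\eta\le C/r$ for $|x|\ge2C_0|y|$.

Let $v^0(\tau)$ be the vector $v$ built from $B^0(\tau)$, and let $v_-=v^0(-L)$. We have

$$
\partial_\tau v^0=-\tfrac12TAh^0\,\langle h^0,v^0\rangle .
$$

By Proposition 2, $\|v^0(\tau)-v_-\|\le C\eta$ for $|\tau|\le L$. Using Proposition 2 again, we see that the scalar products of $v_-$ with $h^0(\tau)$, $kh^0(\tau)$ and $f(-L)$ are $O(\eta)$.

Each $h_n(s)$ in the present range is a bounded superposition of the vectors $h^0(\tau)$, $|\tau|\le L$. Thus $\langle v_-,h_n\rangle$ and $\langle v_-,kh_n\rangle$ are $O(\eta)$. It follows that

$$
v-v_-=-TA\,[B-B^0(-L)]\,v_-=O(\eta),
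$$

so the same bounds on scalar products hold for $v$. Finally,

$$
i[k,B]=|f(-L)\rangle\langle f(-L)|+\frac i2\int_{-S}^s\sum_n\sigma_n\big(|kh_n\rangle\langle h_n|-|h_n\rangle\langle kh_n|\big)\,ds'.
$$

Equations (5) and (6) now give $|\varphi|+|\varphi_x|\le C\eta$ and $|u|\le C\eta^2$. These imply the bounds of the theorem in this range of $s$.

*Step 4: decay for the remaining $s$.* Here the solution is the fundamental wave transformed by Eq. (8). With $\delta$ and $m$ evaluated at $(x,y,\theta)$,

$$
|\varphi|+|\varphi_x|\le C(1+|s|)^{(\nu-1)/2}\,\delta,\qquad |u|\le C\delta^2 .
$$

For large $|s|$, $|\theta|$ is comparable to $|s|^\nu$ if $\nu>0$, and to $\log|s|$ if $\nu=0$.

If $m\le2$, the first bound is at most

$$
C\,[\,r(1+|s|)^{1-\nu}+|s|\,]^{-1/2}\le CR^{-1/2}.
$$

If $m=3$, then $r\le C(1+|\theta|)$. Hence $R$ is comparable to $1+|s|$, and the bound is at most $CR^{-1/2+\nu/6}$. In all cases $|u|\le C(r+|\theta|)^{-2/3}$, which gives the stated estimates for $u$.

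Now let $\nu=0$, fix $t$, and let $r$ be large. Then $|\theta|=O(\log r)$, so $m\le2$ and $|u|\le C/r$. If $m=1$, then $|\varphi|\le C/r$. If $m=2$, then $r\le C(1+|y|)$, and $|\varphi|\le C(1+|y|)^{-1/2}r^{-1/2}\le C/r$.

Lastly, $u\not\equiv0$, because $u_s=\partial_x|\varphi_1|^2\not\equiv0$ for large $s$. ∎

### D. Limits of localization

*Proof of Theorem 2.* At fixed $s$, the first of Eqs. (2) gives

$$
\partial_y|\varphi|^2+2\,\partial_x\operatorname{Im}\sum_n\varphi_n^*\partial_x\varphi_n=0. \tag{18}
$$

For a rogue wave the flux vanishes as $|x|\to\infty$, locally uniformly in $y$. Hence $\int|\varphi|^2dx$, whether finite or infinite, depends only on $s$. Note also that $\varphi\not\equiv0$. Otherwise $u$ would be independent of $t$ and hence zero.

(i) Integrate Eq. (18) over the half-disc $x^2+y^2<X^2$, $y>0$. Under the assumed decay, the flux through the arc is $X\cdot o(1/X)$, which tends to zero. Thus $\int|\varphi|^2dx=0$ at $y=0$ for every $s$. This gives $\varphi\equiv0$, a contradiction.

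(ii) Put $E(x)=\int_{-\tau}^\tau|\varphi(x,y_0,t)|^2dt$. The conservation law just proved gives $\int E\,dx=M(\tau)$. Since the signs are equal, the second of Eqs. (1) gives $|E'|\le V(\tau)$. For any $x_0$, therefore,

$$
E(x)\ge\max\{0,\;E(x_0)-V|x-x_0|\}.
$$

Integration over $x$ yields Eq. (9).

Choose $y_0$ so that $\varphi(\cdot,y_0,\cdot)\not\equiv0$. For large $\tau$, the right side of Eq. (9) is bounded below by a positive constant, while $V(\tau)\to0$. Hence $M(\tau)\to\infty$. ∎

These restrictions match the construction in three ways.

1. The exponent $1/2$, attained for $\nu=0$, is the best possible for any signs.

2. For equal signs, the spatial decay $1/r$ cannot be replaced by $r^{-1-\epsilon}$, which would give finite mass. Moreover, $|\varphi(x,y,0)|\le C/r$ implies $M(\tau)=O(\log\tau)$. By Eq. (9), the long wave then cannot decay faster than $1/\log|t|$. Its slow decay for $\nu=0$ is thus unavoidable.

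3. Inequality (9) is sharp up to a constant factor for every $\nu$. For our waves, Eq. (7) gives $M(\tau)\le C\theta(\tau)$ for large $\tau$. On a fixed line $y=y_0$ we have $m\le2$ for large $|t|$, and so $V(\tau)\le C/\theta(\tau)$.

The explicit two-component wave of Ref. [12] has finite mass, and it can be extended to larger $N$ by adding zero components. Together with Theorem 2, this shows that rogue waves of finite mass exist if and only if the signs $\sigma_n$ are not all equal.

## IV. CONCLUSION

Rogue waves on the zero background exist for every two-dimensional YO system of the form (1), including the scalar one. Their short-wave profiles at a given moment are dense among all continuous profiles that vanish at infinity. The short waves can decay at the optimal space-time rate $R^{-1/2}$. Alternatively, all components can decay as powers, for example $\varphi=O(R^{-1/3})$ and $u=O(R^{-2/3})$.

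The waves constructed here are less strongly localized than those of Ref. [12]. For equal signs this cannot be avoided, since the mass must be infinite. We have not determined whether the rate $R^{-1/2}$ for the short waves is compatible with power decay of the long wave when the signs are equal. The stability of these waves also remains open.
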